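# Koszulness and Quillen cohomology for vertex algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the cohomology of the operad of homotopy vertex algebras with conformal weights at least $\ell$ in terms of line bundles on the moduli spaces $\overline M_{0,n+1}$. It follows that the operad of vertex algebras with weights at least $\ell$ is Koszul exactly when $\ell\ge 0$. In this range we obtain a homotopy theory of the kind asked for by Beilinson and Drinfeld, given by a model structure on strict algebras. Its André–Quillen cohomology is chiral cohomology for a large class of algebras, including all vertex operator algebras of CFT type.

**Contents.** 1. Introduction. 2. Free vertex algebras and stable rational curves. 3. Model structures for vertex algebras. 4. Chiral cohomology as a derived functor. 5. Further consequences.

## 1. Introduction

Quillen's homotopical algebra [Q1, Q2] attaches to a category of algebras a homotopy theory, and with it a cohomology theory, the derived functor of derivations. For Lie algebras in characteristic zero, both have explicit descriptions: the first by $L_\infty$-algebras and the second by the Chevalley–Eilenberg complex. Both descriptions rest on the Koszulness of the Lie operad [GK].

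Vertex algebras are Lie algebras with respect to the chiral operations of Beilinson and Drinfeld [BD], so the explicit objects still make sense. The Chevalley–Eilenberg complex gives the *chiral cohomology* studied by Tamarkin [Ta] and Bakalov–De Sole–Heluani–Kac [BDHK]. The $L_\infty$-algebras give *homotopy vertex algebras*; see Malikov–Schechtman [MS].

Quillen's side of the picture is harder to obtain. Beilinson and Drinfeld raised the problem of developing a homotopy theory of chiral algebras analogous to Quillen's; see [BD, 3.3.13] and the introduction of [FG]. Chiral algebras lack coproducts, so they cannot form a model category. Francis and Gaitsgory [FG] therefore work with homotopy coherent objects in an $\infty$-category. This leaves open whether strict vertex algebras can be studied through free resolutions, and whether chiral cohomology is what such resolutions compute.

The obstruction comes from locality: every operator product has a pole of finite order, but the axioms do not bound that order. Roitman [Ro] obtains free objects by prescribing the pole orders of generators. Hortsch–Kriz–Pultr [HKP] instead bound the conformal weights from below by an integer $\ell$, and show that the resulting vertex algebras are algebras over a coloured operad. However, the bound imposes additional relations in every arity, and there is no formal reason for the resulting homotopical algebra to be the right one. We determine exactly when it is. The following combines Theorems 3.1 and 4.2 and Proposition 4.8.

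**Theorem A.** *Over a field $k$ of characteristic zero, non-unital dg vertex algebras with weights at least $\ell$ form a combinatorial model category whose weak equivalences are the quasi-isomorphisms. If $\ell\ge0$, then:*

1. *its André–Quillen cohomology is chiral cohomology, for every vertex algebra whose translation operator $T$ is injective;*
2. *it is Quillen equivalent, through the inclusion, to homotopy vertex algebras with weights at least $\ell$.*

*Both statements fail for every $\ell<0$. For $\ell=0$, statement (1) also holds in the category of unital vertex algebras, for every algebra with $\ker T=k\mathbf 1$.*

The existence of the model structure is formal. The rest comes from a computation valid for all $\ell$. Let $\mathcal V$ and $\mathcal V_\infty$ be the coloured operads of strict and homotopy vertex algebras with weights at least $\ell$. Write $\psi_0,\dots,\psi_n$ for the cotangent line classes on $\overline M_{0,n+1}$, and $D$ for its boundary divisor.

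**Theorem B.** *For $n\ge2$ and input weights $w_1,\dots,w_n\ge\ell$, there are isomorphisms*
$$H^{-q}\,\mathcal V_\infty(w_1,\dots,w_n)\;\cong\;\bigoplus_{w_0\ge \ell}k[T]\otimes H^q\Big(\overline M_{0,n+1},\ \sum_{i=0}^n w_i\psi_i-\ell D\Big)^*.$$
*The projection $\mathcal V_\infty\to\mathcal V$ is a quasi-isomorphism if and only if $\ell\ge0$.*

This is proved in Theorem 2.5 and Corollary 2.8. The closest earlier result is in [HKP], where the dual of the strict operad is described by bounds on the poles of correlation functions. The case $q=0$ above is a geometric description of the same kind.

Reading a cobar complex on the strata of $\overline M_{0,n+1}$ is an idea of Ginzburg–Kapranov [GK], and Cousin complexes are a basic tool of [BD]. For $\ell=0$, the vanishing we need is a theorem of Pandharipande [Pa]. A different Koszul duality, between Roitman's free algebras and cohomological Hall algebras, is studied by Dotsenko–Mozgovoy [DM].

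Our results concern weight-graded vertex algebras and weight-preserving operations. We make no claim about ungraded chiral algebras on general curves. We also do not compare chiral $L_\infty$-algebras with the $\infty$-category of [FG], or chiral cohomology with Huang's cohomology [Hu].

## 2. Free vertex algebras and stable rational curves

Fix a field $k$ of characteristic zero and an integer $\ell$. *Degree* refers to the cohomological grading and *weight* to the conformal grading. Koszul signs are understood. Vertex algebras have no vacuum unless they are called unital.

A *$T$-module* is a complex $V=\bigoplus_{w\ge\ell}V_w$ with a chain map $T$ of weight $1$. We set $V_w=0$ for $w<\ell$. For a non-empty finite set $I$, let
$$R_I=k[(z_i-z_j)^{\pm1}: i\ne j\in I].$$
We write $R_{I,d}$ for the functions homogeneous of degree $d$, and $\partial_i=\partial/\partial z_i$.

**Definition 2.1.** Let $V_i$ ($i\in I$) and $W$ be $T$-modules. A *chiral operation* $X\in P_I(\{V_i\};W)$ is a family of linear maps $X^b\colon\bigotimes_iV_i\otimes R_I\to W$ of a common degree, indexed by $b\in I$, such that
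$$\operatorname{wt}X^b(v;f)=\sum_i\operatorname{wt}v_i-\deg f-|I|+1,\tag{1}$$
$$X^b(T_iv;f)+X^b(v;\partial_if)=\delta_{ib}\,TX^b(v;f),\tag{2}$$
$$X^b(v;f)=\sum_{j\ge0}\frac{T^j}{j!}X^c\big(v;(z_c-z_b)^jf\big).\tag{3}$$
Here $T_i$ is $T$ acting on the $i$-th factor.

The index $b$ is the point at which the output is placed. The sum in (3) is finite by (1). By the Leibniz rule, a single map $X^c$ satisfying (1) and (2) extends uniquely to an operation through (3).

Composition is given by expansion. Let $s\in S\subseteq I$, and identify $I/S$ with $(I\setminus S)\cup\{s\}$. Expanding $f\in R_I$ for small $z_i-z_s$, $i\in S$, gives a series $\sum f'f''$ with $f'\in R_{I/S}$, $f''\in R_S$ and $\deg f''\to\infty$. For $b\in I/S$,
$$(X\circ_SY)^b(v;f)=\sum X^b\big(v_{I\setminus S},\,Y^s(v_S;f'');\,f'\big).\tag{4}$$
This sum is again finite by (1).

**Remark 2.2.** These are the weight-preserving operations of the usual chiral operad. Indeed,
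$$X_\lambda(v;f)=X^b\big(v;\,f\,e^{\sum_i\lambda_i(z_i-z_b)}\big)\ \in\ W[\lambda_i]\big/\big(T+\textstyle\sum_i\lambda_i\big)$$
is independent of $b$ by (3). We recover $X^b$ by setting $\lambda_b=-T$ and all other $\lambda_i=0$. After the substitution $z\mapsto-z$, the maps $X_\lambda$ are the operations of [BDHK, §6], and Taylor's formula turns the composition law given there into (4).

**Definition 2.3.** A *dg vertex algebra* is a $T$-module $V$ with a map from the Lie operad to its operad $P(V)$ of chiral operations. A *homotopy vertex algebra* is a $T$-module with a map $L_\infty\to P(V)$. It thus has antisymmetric operations $\mu_n$ of degree $2-n$, for $n\ge2$, satisfying the $L_\infty$ relations. Morphisms preserve all operations strictly.

By [BDHK, §6], dg vertex algebras concentrated in degree $0$ are the usual non-unital vertex algebras with weights at least $\ell$. The dictionary is
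$$\mu_2^1(a,b;f)=\operatorname{Res}_{z_2=z_1}f\cdot Y(b,z_2-z_1)a .$$

**Lemma 2.4.** *The functor $P_I(\{V_i\};-)$ is corepresented by a $T$-module $\bigotimes^{\rm ch}_iV_i$. If $V_i=k[T]\otimes U_i$, then for any $b\in I$ the $b$-component of the universal operation gives an isomorphism*
$$k[T]\otimes\Big(\bigotimes_iU_i\otimes R_I\Big)_{\ge\ell}\ \cong\ {\bigotimes_i}^{\rm ch}V_i,$$
*where weights on the left are assigned by (1).*

*Proof.* In general, take the quotient of $k[T]\otimes(\bigotimes V_i\otimes R_I)_{\ge\ell}$ by the relations (2). For free modules, (2) is equivalent to
$$X^b\Big(\prod_iT_i^{\alpha_i}u;f\Big)=\prod_i(\delta_{ib}T-\partial_i)^{\alpha_i}X^b(u;f),\qquad u\in\bigotimes_i U_i,$$
where $T$ acts on the output and $\partial_i$ on the argument $f$. These operators commute. Hence the values $X^b(u;f)$ determine $X$, and may be chosen freely subject to (1). ∎

All axioms in Definition 2.3 are finite multilinear identities between weight spaces. The two kinds of algebras are therefore algebras over dg operads $\mathcal V$ and $\mathcal V_\infty$, with one colour for each $w\ge\ell$. Write $F(U)$ and $F_\infty(U)$ for the free algebras.

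Since $L_\infty$ is free as a graded operad, $F_\infty(U)$ is built inductively from the formula
$$F_\infty(U)=(k[T]\otimes U)\ \oplus\ \bigoplus_{r\ge2}\big(F_\infty(U)^{\otimes^{\rm ch}r}\otimes\mathrm{sgn}\big)_{\Sigma_r}[r-2],\tag{5}$$
in which the $r$-th summand is included by $\mu_r$. The $L_\infty$ relations define the differential inductively. It is well defined because each relation is an equality of antisymmetric chiral operations, and it squares to zero because the differential of $L_\infty$ does.

Take generators $u_1,\dots,u_n$ of degree $0$ and weights $w_1,\dots,w_n$. The part of $F_\infty$ that is linear in each $u_i$ is
$$\mathcal V_\infty(w_1,\dots,w_n)=\bigoplus_w\mathcal V_\infty(w_1,\dots,w_n;w).$$
The operad $\mathcal V_\infty$ lies in degrees $\le0$. Its degree $0$ part is generated by $T$ and $\mu_2$, and the boundaries there form the Jacobi ideal. Thus $\mathcal V=H^0\mathcal V_\infty$. We call $\mathcal V$ *Koszul* if $\mathcal V_\infty\to\mathcal V$ is a quasi-isomorphism.

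We can now state the theorem of this section. Line bundles are written additively.

**Theorem 2.5.** *Let $n\ge2$ and $w_1,\dots,w_n\ge\ell$. For $w_0\ge\ell$, put $\mathcal L_{w_0}=\sum_{i=0}^nw_i\psi_i-\ell D$. There is an isomorphism of $k[T]$-modules*
$$H^{-q}\,\mathcal V_\infty(w_1,\dots,w_n)\cong\bigoplus_{w_0\ge\ell}k[T]\otimes H^q(\overline M_{0,n+1},\mathcal L_{w_0})^*,$$
*where the summand indexed by $w_0$ is generated in weight $w_0$.*

The proof has two steps. We first write the left side as the cohomology of a complex of truncated Laurent expansions. We then recognize that complex as a Cousin resolution.

### 2.1. A complex of Laurent expansions

Let $I=\{1,\dots,n\}$. A *cluster* is a subset $S\subsetneq I$ with $|S|\ge2$. A *tree* $\tau$ is a set of clusters, any two of which are nested or disjoint. Its *vertices* are the elements of $\tau\cup\{I\}$. The *children* of a vertex $v$ are the maximal proper subsets of $v$ among the singletons and the members of $\tau$. Put
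$$I_v=\{\min C: C\text{ a child of }v\},\qquad A_\tau=\bigotimes_vR_{I_v,0}.$$
The differences $z_i-z_{\min v}$, for all $v$ and all $i\in I_v\setminus\{\min v\}$, form a basis of the translation-invariant linear forms.

For each $v$ choose one of these differences and call it $x_v$. For $S\in\tau$ with parent $v$, set $t_S=x_S/x_v$. The degree $d$ part of $\bigotimes_vR_{I_v}$ is then $x_I^dA_\tau[t_S^{\pm1}:S\in\tau]$. In a tensor $\bigotimes f_v$ of homogeneous functions, the exponent of $t_S$ is
$$e_S=\sum_{v\subseteq S}\deg f_v .$$

If $v$ is the smallest vertex containing $i\neq j$, then $(z_i-z_j)/x_v$ lies in $A_\tau[t]$ and has invertible constant term. So every $f\in R_{I,d}$ has a Laurent expansion in $x_I^dA_\tau[[t]][t^{-1}]$.

Fix $w_0\ge\ell$, write $w_S=\sum_{i\in S}w_i$, and put
$$d=w_I-w_0-n+1,\qquad m_S=w_S-|S|+1-\ell .$$
Let $\Omega_\tau$ be the quotient of $x_I^dA_\tau[t^{\pm1}]$ by the span of the monomials with $e_S>m_S$ for some $S\in\tau$. Expansion followed by truncation defines
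$$\pi_\tau\colon R_{I,d}\to\Omega_\tau .$$
This map is surjective, since the expansion of $\prod f_v$ is $\bigotimes f_v$.

The complex $L_\infty(n)$ has a basis of composites $\mu_\tau$ indexed by trees, with $\mu_\tau$ in degree $|\tau|-(n-2)$. Its differential is $\mu_\tau\mapsto\sum_S\varepsilon(\tau,S)\mu_{\tau\cup\{S\}}$, where $\varepsilon=\pm1$ and $S$ runs over the clusters that can be added to $\tau$.

**Lemma 2.6.** *As a complex of $k[T]$-modules, $\mathcal V_\infty(w_1,\dots,w_n)$ is the sum over $w_0\ge\ell$ of the complexes $k[T]\otimes\Omega$. Here $\Omega=\bigoplus_\tau\Omega_\tau$, the summand $\Omega_\tau$ has degree $|\tau|-(n-2)$, and the differential is*
$$\pi_\tau(f)\longmapsto\sum_S\varepsilon(\tau,S)\,\pi_{\tau\cup\{S\}}(f).$$

*Proof.* Take the multilinear part of (5). The group $\Sigma_r$ acts freely on ordered partitions of $I$ into $r$ blocks, so we may order the blocks by their least elements and drop the coinvariants. Now apply Lemma 2.4 inductively, always placing the output at the first block.

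This shows that the module is free over $k[T]$. Its space of generators is the sum, over trees $\tau$, of the tensors $\bigotimes f_v$ for which the output of every vertex has weight at least $\ell$. By (1), the output of $S$ has weight $w_S-e_S-|S|+1$, so the condition at $S$ is $e_S\le m_S$. The root has weight $w_0$ exactly when the total degree is $d$. The generators of weight $w_0$ are therefore $\bigoplus_\tau\Omega_\tau$.

Next apply (4) repeatedly, with $s=\min S$ at each step. The successive expansions compose to the Laurent expansion above, because both procedures are multiplicative and agree on linear forms. Hence
$$\mu_\tau^1(u_1,\dots,u_n;f)=\pi_\tau(f).$$
The $u_i$ are cycles, so the differential of this element is obtained by differentiating $\mu_\tau$. Since $\pi_\tau$ is surjective, this determines the differential. ∎

### 2.2. The Cousin resolution

Write $\overline M=\overline M_{0,n+1}$, with markings $0,\dots,n$, and place the point $0$ at infinity. The interior is $M=\operatorname{Spec}R_{I,0}$. We use the following standard facts; see [Ka, DP, KM].

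The space $\overline M$ is the closure of $M$ in $\prod_B\mathbb P(k^B/k)$, where $B\subseteq I$ and $|B|\ge2$. It is smooth and projective of dimension $n-2$. Its boundary $D=\sum_SD_S$ has simple normal crossings, with components indexed by clusters. A set of components meets exactly when it forms a tree $\tau$, and we write $M_\tau$ for the corresponding open stratum.

The bundle $\psi_0$ is the pullback of $\mathcal O(1)$ from the factor $B=I$. In particular $\Gamma(M,d\psi_0)=R_{I,d}$. In the Picard group,
$$\psi_0+\psi_i=\sum_{S\ni i}D_S\quad(i\in I),\qquad K=\sum_{i=0}^n\psi_i-2D.\tag{6}$$

The functions of §2.1 are local coordinates. They identify a Zariski neighbourhood of $M_\tau$ with a neighbourhood of $\{t=0\}$ in $\operatorname{Spec}A_\tau[t]$. There $D_S=\{t_S=0\}$, and $x_I$ generates $\psi_0$. To see this, restrict to the open set where all the functions $(z_i-z_j)/x_v$ above are invertible. They define a map to every $\mathbb P(k^B/k)$, and the inverse is given by ratios of linear forms on the spaces $k^v/k$. In particular, $M_\tau=\operatorname{Spec}A_\tau$ is affine.

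**Lemma 2.7.** *Let $\mathcal M=d\psi_0-\sum_S(m_S+1)D_S$. Then $H^{c-(n-2)}(\Omega)\cong H^c(\overline M,\mathcal M)$ for all $c$.*

*Proof.* Let $\mathcal J$ be the sheaf of sections of $\mathcal M$ with arbitrary poles along $D$, so that $\Gamma(\mathcal J)=R_{I,d}$. Let $\mathcal J_S\subseteq\mathcal J$ consist of the sections with no pole along $D_S$. Put
$$\mathcal K_\tau=\mathcal J\Big/\sum_{S\in\tau}\mathcal J_S .$$
The projections, multiplied by the signs $\varepsilon(\tau,S)$, give a complex
$$0\to\mathcal M\to\mathcal K_\emptyset\to\bigoplus_{|\tau|=1}\mathcal K_\tau\to\bigoplus_{|\tau|=2}\mathcal K_\tau\to\cdots.\tag{7}$$

We first show that (7) is exact. At a point of $M_\sigma$, the stalk of $\mathcal K_\tau$ vanishes unless $\tau\subseteq\sigma$. The remaining terms form a cube with anticommuting faces, so after rescaling them we may assume that the signs are the standard ones. Trivializing $\mathcal M$, this cube is obtained by flat base change from
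$$\bigotimes_{S\in\sigma}\big(k[t_S^{\pm1}]\to k[t_S^{\pm1}]/k[t_S]\big).$$
That complex resolves $k[t_S:S\in\sigma]$, which proves exactness.

Next we compute the cohomology of $\mathcal K_\tau$. Local equations of the $D_S$ with $S\notin\tau$ act invertibly on it. It is therefore the direct image of its restriction to the complement of these divisors, and the inclusion of that complement is an affine morphism. The restriction is supported on the affine scheme $M_\tau$, so it is a union of coherent sheaves on affine thickenings of $M_\tau$. Hence $\mathcal K_\tau$ has no higher cohomology, and its sections can be computed in any neighbourhood of $M_\tau$.

In the coordinates above, $\mathcal M$ is generated by $x_I^d\prod_{S\in\tau}t_S^{m_S+1}$. It follows that $\Gamma(\mathcal K_\tau)=\Omega_\tau$, and that the map $\Gamma(\mathcal J)\to\Gamma(\mathcal K_\tau)$ is $\pi_\tau$. Thus (7) is an acyclic resolution of $\mathcal M$ whose global sections form the complex $\Omega$, up to the stated shift. ∎

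### 2.3. Proof of Theorem 2.5

Using (6), we compute
$$\begin{aligned}K-\mathcal L_{w_0}&=\sum_{i=0}^n(1-w_i)\psi_i+(\ell-2)D\\&=(w_I-w_0-n+1)\psi_0+\sum_S(|S|-w_S+\ell-2)D_S\ =\ \mathcal M.\end{aligned}$$
By Lemma 2.7 and Serre duality,
$$H^{-q}(\Omega)\cong H^{n-2-q}(\overline M,\mathcal M)\cong H^q(\overline M,\mathcal L_{w_0})^*.$$
The theorem now follows from Lemma 2.6. ∎

### 2.4. Koszulness

**Corollary 2.8.** *The operad $\mathcal V$ is Koszul if and only if $\ell\ge0$.*

*Proof.* In arities at most $2$ there is nothing to prove, so let $n\ge3$.

Suppose first that $\ell=0$. Pandharipande's theorem [Pa, Proposition 1] states that $H^q(\overline M,\sum w_i\psi_i)=0$ for $q>0$ whenever all $w_i\ge0$. This is the required vanishing.

For the other cases, consider $\kappa=K+D$. By [KM, §3], it is ample and
$$\kappa\sim_{\mathbb Q}E:=\sum_S\frac{(|S|-1)(n-|S|)}{n}\,D_S .$$
All coefficients of $E$ are positive. By (6), $\mathcal L_{w_0}=\ell\kappa+\sum_i(w_i-\ell)\psi_i$.

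Suppose that $\ell\ge1$. For small rational $\epsilon>0$, write
$$\mathcal L_{w_0}\sim_{\mathbb Q}K+(D-\epsilon E)+\Big((\ell-1+\epsilon)\kappa+\sum_i(w_i-\ell)\psi_i\Big).$$
The middle term has simple normal crossing support and coefficients in $(0,1)$. The last term is ample, because each $\psi_i$ is globally generated. The Kawamata–Viehweg theorem [La, Theorem 9.1.18] says that a line bundle of this form has no higher cohomology.

Finally, suppose that $\ell<0$. Take $n=4$ and all $w_i=\ell$. Then $\overline M$ is the quintic del Pezzo surface and $E=D/2$, so $\kappa=-K$ is effective. Therefore
$$H^2(\overline M,\ell\kappa)^*\cong H^0\big(\overline M,(-\ell-1)\kappa\big)\ne0,$$
and $\mathcal V_\infty$ has cohomology in degree $-2$. ∎

## 3. Model structures for vertex algebras

We use Quillen's path object argument in the following form, which is a special case of the transfer theorem of Guetta–Moser–Sarazola–Verdugo [GMSV, Theorem 3.5].

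> Let $G$ be a right adjoint from a locally presentable category $\mathcal C$ to a combinatorial model category in which every object is fibrant. Suppose that every diagonal in $\mathcal C$ factors as a map sent by $G$ to a weak equivalence, followed by a map sent to a fibration. Then $\mathcal C$ has a combinatorial model structure whose weak equivalences and fibrations are created by $G$.

For $\ell=0$ we also consider *unital* dg vertex algebras. These have a cycle $\mathbf 1$ of degree and weight $0$, with $T\mathbf 1=0$ and $Y(\mathbf 1,z)=\mathrm{id}$. They too are the algebras over a coloured operad.

**Theorem 3.1.** *For every $\ell$, dg vertex algebras and homotopy vertex algebras form combinatorial model categories, with quasi-isomorphisms as weak equivalences and surjections as fibrations. For $\ell=0$, so do unital dg vertex algebras. The inclusion of dg vertex algebras into homotopy vertex algebras is right Quillen, and it is a Quillen equivalence if and only if $\ell\ge0$.*

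*Proof.* Each category is locally presentable and has a right adjoint forgetful functor to $\prod_{w\ge\ell}\mathrm{Ch}(k)$. An algebra over an operad can be tensored with a unital commutative dg algebra. Hence
$$V\to V\otimes k[t,dt]\to V\times V,$$
with the second map given by evaluation at $0$ and $1$, is the required factorization.

The inclusion is restriction along $\mathcal V_\infty\to\mathcal V$. It has a left adjoint, and it creates fibrations and weak equivalences. In characteristic zero, a quasi-isomorphism of dg operads with the same colours induces a Quillen equivalence between their categories of algebras [Hi, §2.4]. Together with Corollary 2.8, this settles the case $\ell\ge0$.

Conversely, suppose that the adjunction is a Quillen equivalence. Then the unit $F_\infty(U)\to F(U)$ is a quasi-isomorphism for every $U$, since $F_\infty(U)$ is cofibrant and all objects are fibrant. Taking multilinear parts shows that $\mathcal V$ is Koszul, so $\ell\ge0$. ∎

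**Remark 3.2.** Let $V$ be a vertex algebra in degree $0$. Adjoining generators to kill cycles, one degree at a time, gives a cofibrant replacement $Q\to V$. Its underlying graded algebra is $Q^\natural=F(U)$, with $U$ in degrees $\le0$.

In the unital case the same construction gives $Q^\natural=F(U)^+$. Here $A^+=k\mathbf 1\oplus A$ is the left adjoint to forgetting the vacuum.

## 4. Chiral cohomology as a derived functor

In this section we compare two cohomology theories. After recalling them, we treat free algebras, then study the effect of adjoining a vacuum, and finally pass to resolutions.

### 4.1. Cohomological background

Let $V$ be a vertex algebra in degree $0$. A *$V$-module* is a $T$-module $N$ in degree $0$, with a vertex algebra structure on $V\oplus N$ that extends that of $V$ and makes $N$ a square-zero ideal. If $V$ is unital, we call $N$ *unital* when $\mathbf 1$ is a vacuum for $V\oplus N$.

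Let $A$ be a homotopy vertex algebra with a map to $V$. Write $C^n(A,N)$ for the antisymmetric chiral operations with $n$ inputs in $A$ and output in $N$. The Chevalley–Eilenberg complex is
$$C(A,N)=\prod_{n\ge1}C^n(A,N)[1-n].$$
Its differential $\delta$ is the usual signed sum of the internal differential, precomposition with the $\mu_r$, and the action of $A$ on $N$.

**Definition 4.1.** The *chiral cohomology* and the *André–Quillen cohomology* of $V$ are
$$H^q_{\rm ch}(V,N)=H^qC(V,N),\qquad H^q_{\rm AQ}(V,N)=H^q\operatorname{Der}(Q,N),$$
where $Q\to V$ is a cofibrant replacement. In the unital case, $Q$ is taken among unital algebras.

Classes in $H^q_{\rm ch}$ are represented by operations of arity $q+1$. The complex $C(V,N)$ is the weight-preserving part of the complex of [BDHK, §7], with its arity zero term omitted. That term only divides $H^0_{\rm ch}=\operatorname{Der}(V,N)$ by the inner derivations.

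**Theorem 4.2.** *There is an isomorphism $H^*_{\rm ch}(V,N)\cong H^*_{\rm AQ}(V,N)$ in each of the following cases:*

1. *$\ell\ge0$, the operator $T$ is injective on $V$, and $N$ is any module;*
2. *$\ell=0$, the algebra $V\neq0$ is unital with $\ker T=k\mathbf 1$, the module $N$ is unital, and $H_{\rm AQ}$ is computed among unital algebras.*

Case (2) includes every vertex operator algebra of CFT type. Indeed, suppose that $v$ has weight $w>0$ and $L_{-1}v=0$. Then $L_{-1}L_1^jv=-j(2w-j+1)L_1^{j-1}v$. Since $L_1^{w+1}v=0$, descending induction gives $v=0$.

### 4.2. Free algebras

**Lemma 4.3.** *Let $A\to B$ be a map of homotopy vertex algebras over $V$ which is a chain homotopy equivalence of $T$-modules. Then $C(B,N)\to C(A,N)$ is a quasi-isomorphism.*

*Proof.* Chiral operations form a dg functor in each input, and taking antisymmetric parts is exact. So the map is a quasi-isomorphism on each graded piece of the filtration by arity. This filtration is complete, and the claim follows. ∎

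The lemma applies in particular to a quasi-isomorphism between bounded above complexes of projective graded $k[T]$-modules.

**Proposition 4.4.** *Let $\ell\ge0$, and let $U$ lie in degrees $\le0$ and have zero differential. For any map $F=F(U)\to V$, the sequence*
$$0\to\operatorname{Der}(F,N)\to C^1(F,N)\to C^2(F,N)\to\cdots$$
*is exact.*

*Proof.* Exactness at $C^1$ is the definition of a derivation.

Consider $g\colon F_\infty(U)\to F$. Both sides are sums of symmetric group coinvariants of spaces of operations tensored with copies of $U$. In characteristic zero, coinvariants are direct summands. By Lemma 2.6 and Theorem 2.5, both sides are therefore bounded above complexes of projective $k[T]$-modules. By Corollary 2.8, $g$ is a quasi-isomorphism. Lemma 4.3 now shows that $g^*$ is a quasi-isomorphism on cochains.

Let $c\in C^n(F,N)$ be a cocycle of total degree $q$, with $n\ge2$. Viewed as an operation with values in $N[q-1]$, it has degree $2-n$. Start from the square-zero extension $F\oplus N[q-1]$ and add $c$ to its operation $\mu_n$. The new $L_\infty$ relations amount to $\delta c=0$, so we obtain a homotopy vertex algebra mapping onto $F$.

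By freeness, $g$ lifts to a morphism
$$(g,h)\colon F_\infty(U)\to F\oplus N[q-1]$$
with $h(U)=0$. Here $h$ is a cochain of arity one, and compatibility with the operations reads $\delta h=\pm g^*c$.

Since $g^*$ is injective on cohomology, $c$ is a coboundary in $C(F,N)$. The differential of that complex raises arity by exactly one, so $c\in\delta C^{n-1}(F,N)$. ∎

### 4.3. Adjoining a vacuum

A non-zero unital vertex algebra is never projective over $k[T]$, so case (2) needs a further argument. Let $\ell=0$, and regard $k=k\mathbf 1$ as a $T$-module with $T=0$. Every $T$-module $W$ has an operation $\rho\in P_{\{1,2\}}(W,k;W)$ given by
$$\rho^1(v,\mathbf 1;f)=(\operatorname{Res}_{z_2=z_1}f)\,v .$$
In a unital algebra or module, $\rho$ is the bracket with the vacuum.

**Lemma 4.5.** *Let $V_i$ $(i\in I)$ and $W$ be $T$-modules.*

1. *Every operation in $P_{I\sqcup\{y\}}(\{V_i\},k;W)$ is uniquely a sum $\sum_{i\in I}\varphi_i\circ_i\rho$, with $\varphi_i\in P_I(\{V_i\};W)$.*
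2. *For $\varphi\in P_I(\{V_i\};W)$, we have $\rho\circ\varphi=\sum_{i\in I}\varphi\circ_i\rho$.*

*Proof.* Fix $b\in I$. By (4),
$$(\varphi\circ_i\rho)^b(v,\mathbf 1;f)=\varphi^b(v;\operatorname{Res}_{z_y=z_i}f).$$
Partial fractions give
$$R_{I\sqcup\{y\}}=\partial_yR_{I\sqcup\{y\}}\oplus\bigoplus_{i\in I}R_I\cdot(z_y-z_i)^{-1}.$$
Since $T\mathbf 1=0$, equation (2) shows that any operation $X^b$ kills the first summand. So the only possible choice is
$$\varphi_i^b(v;g)=X^b\big(v,\mathbf 1;g/(z_y-z_i)\big).$$
This satisfies (2), because $\partial_j$ commutes with division by $z_y-z_i$ modulo the image of $\partial_y$. This proves the first statement.

For the second, $(\rho\circ\varphi)^b$ applies $\varphi^b$ to the coefficient of $(z_y-z_b)^{-1}$ in the expansion of $f$ at $z_y=\infty$. That coefficient is the sum of the residues at the points $z_i$. ∎

**Proposition 4.6.** *Let $A$ be a dg vertex algebra with zero differential, let $A^+\to V$ be a unital map, and let $N$ be unital. Then the restriction $C^\bullet(A^+,N)\to C^\bullet(A,N)$ is a quasi-isomorphism in each internal degree.*

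*Proof.* Let $C^{r,m}$ consist of the cochains with $r$ inputs in $k$ and $m$ inputs in $A$. The differential is $\delta'+\delta''$. The terms of $\delta'$ involve a bracket with the vacuum and raise $r$, while $\delta''$ raises $m$. The kernel of the restriction is the part with $r\ge1$. It suffices to show that this part is $\delta'$-acyclic for each $m$.

*The columns with $m\ge1$.* Denote the vacuum inputs by letters $y_1,\dots,y_r$, and write $vy$ for $\rho(v,y)$. Let $E_{m,r}$ be the multilinear part of $k\langle y_1,\dots,y_r\rangle^{\otimes m}$. We claim that
$$P_m(A,\dots,A;N)\otimes E_{m,r}\longrightarrow P_{m+r}(A,\dots,A,k,\dots,k;N),\tag{8}$$
$$\varphi\otimes a_1\otimes\dots\otimes a_m\longmapsto\varphi(v_1a_1,\dots,v_ma_m),$$
is an isomorphism.

There are $m+r$ maps $E_{m,r}\to E_{m,r+1}$: multiply one factor on the left by $y_{r+1}$, or replace one letter $y_j$ by $[y_j,y_{r+1}]$. Their images span, since $y_{r+1}$ can be moved to the left of its word modulo commutators. As $\dim E_{m,r+1}=(m+r)\dim E_{m,r}$, they give a direct sum decomposition.

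Lemma 4.5(2), applied to $\rho$, gives $v[y,y']=(vy)y'-(vy')y$. So under (8), these $m+r$ maps correspond to the $m+r$ ways of precomposing with $\rho$. The claim follows from Lemma 4.5(1) by induction on $r$.

We now express $\delta'$ through (8). Acting by $y$ on the $i$-th input multiplies the $i$-th factor by $y$ on the left. By Lemma 4.5(2), acting on the output gives the sum of the right multiplications. Hence, up to an overall sign, $\delta'$ is the Chevalley–Eilenberg formula for the adjoint action on a tensor power of the free associative algebra. In particular it is a derivation for the cup product.

Let $\xi$ be the $1$-cochain $y\mapsto y$. The group $\Sigma_r$ permutes the monomials of $E_{m,r}$ freely, so the antisymmetric part has the basis
$$\xi^{r_1}\otimes\dots\otimes\xi^{r_m},\qquad r_1+\dots+r_m=r .$$
Normalizing the overall sign, we have
$$(\delta'\xi)(y,y')=[y,y']-[y',y]-[y,y']=\xi^2(y,y').$$
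Thus $\delta'\xi^j=\xi^{j+1}$ for odd $j$, and $\delta'\xi^j=0$ for even $j$. By the Künneth formula, the part with $r\ge1$ is acyclic. It stays acyclic after antisymmetrizing in the $m$ inputs from $A$.

*The column $m=0$.* Let $\mathrm{Lie}(r)\subseteq E_{1,r}$ be the space of multilinear Lie elements, of dimension $(r-1)!$. The same induction, using only the $r$ substitutions $y_j\mapsto[y_j,y_{r+1}]$, gives
$$P_r(k,\dots,k;N)\cong\operatorname{Hom}_T(k,N)\otimes\mathrm{Lie}(r).$$
By the Jacobi identity, $\mathrm{Lie}(r)$ has no antisymmetric part for $r\ge3$. The column is therefore $\operatorname{Hom}_T(k,N)\otimes(k\xi\to k\xi^2)$, which is acyclic. ∎

### 4.4. Proof of Theorem 4.2

Choose $Q\to V$ as in Remark 3.2. We show that both maps in
$$\operatorname{Der}(Q,N)\longrightarrow C(Q,N)\longleftarrow C(V,N)$$
are quasi-isomorphisms.

For the right map, Lemma 4.3 reduces us to showing that $Q\to V$ is a homotopy equivalence of $T$-modules. A torsion-free graded $k[T]$-module with weights bounded below is free. So in case (1), both $Q$ and $V$ are bounded above complexes of projectives, and we are done.

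In case (2), the quotient $V/k\mathbf 1$ is torsion-free, hence free. Choose a $T$-linear retraction $V\to k\mathbf 1$ and compose it with $Q\to V$. This splits $Q\to V$ as the sum of the identity of $k$ and the map $Q/k\mathbf 1\to V/k\mathbf 1$. The latter is a quasi-isomorphism between bounded above complexes of projectives, as required.

For the left map, $C(Q,N)$ is the total complex of a first quadrant double complex, indexed by arity and internal degree. In the arity direction it is $C^\bullet(Q^\natural,N)$. By Proposition 4.4, together with Proposition 4.6 in the unital case, this complex has cohomology only in arity one. That cohomology is $\operatorname{Der}(Q^\natural,N)$. In the unital case such derivations kill $\mathbf 1$, because $\delta'$ is injective on $C^{1,0}$. Hence the left map is a quasi-isomorphism. ∎

### 4.5. Necessity of the hypotheses

Neither the condition on $T$ nor the condition on $\ell$ can be dropped.

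**Example 4.7.** Let $V=k[x]$ in weight $0$ and $N=V\,dx$ in weight $1$, both with $T=0$. Since $\operatorname{Hom}_T(k,N)=0$, Lemma 4.5 gives $C(V,N)=0$.

On the other hand, the commutative vertex algebra $V\oplus N$ with $Tx=dx$ is a square-zero extension of $V$ with no section. Such extensions are classified by $H^1_{\rm AQ}(V,N)$, which is therefore non-zero.

**Proposition 4.8.** *For every $\ell<0$, there are a free vertex algebra $F$ in degree $0$, a module $N$ and an integer $q>0$ with $H^q_{\rm ch}(F,N)\ne0$. Moreover, $T$ is injective on $F$ and $H^q_{\rm AQ}(F,N)=0$.*

*Proof.* The last sentence holds because $F$ is cofibrant and, by Theorem 2.5, projective over $k[T]$.

By Corollary 2.8, there is a least arity $n$ in which $\mathcal V_\infty\to\mathcal V$ is not a quasi-isomorphism. Choose generators $u_1,\dots,u_n$ whose weights witness this, and let $F_\infty$ and $F$ be the free algebras on them. For $J\subseteq I$, a subscript $J$ denotes the part which is linear in the $u_j$ with $j\in J$ and involves no other generator.

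If the action on $N$ is zero, Lemma 2.4 gives $C(A,N)=\operatorname{Hom}_T(B(A),N)$, where
$$B(A)=\bigoplus_{r\ge1}\big(A^{\otimes^{\rm ch}r}\otimes\mathrm{sgn}\big)_{\Sigma_r}[r-1].$$
The term $r=1$ is a subcomplex. By (5), the differential of $B(F_\infty)_I$ has a component mapping the part $r\ge2$ isomorphically onto the part $r=1$. So $B(F_\infty)_I$ is acyclic.

For $J\subsetneq I$, the map $(F_\infty)_J\to F_J$ is a homotopy equivalence, by minimality of $n$ and Theorem 2.5. Hence $B(F_\infty)_I\to B(F)_I$ is a quasi-isomorphism on the quotients $r\ge2$. By the choice of $n$, it is not one on the subcomplexes $r=1$. So $B(F)_I$ has non-zero cohomology in some weight $w$. This cohomology is not in degree $0$, because $F_I$ is spanned by brackets.

Take $N=k[T]/(T^{w-\ell+1})$, generated in weight $\ell$, with zero action. Then $\operatorname{Hom}_T(-,N)$ is the exact functor $W\mapsto W_w^*$. Therefore $C(F,N)$ has cohomology in positive degree. ∎

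## 5. Further consequences

Theorem 2.5 also gives information about ordinary vertex algebras. We record two instances.

### 5.1. Counting multilinear operations

Lee's formula [Le] states that
$$\sum_{w_i\ge0}\chi\Big(\overline M_{0,n+1},\sum_{i=0}^nw_i\psi_i\Big)\prod_{i=0}^nq_i^{w_i}=\Big(1+\sum_{i=0}^n\frac{q_i}{1-q_i}\Big)^{n-2}\prod_{i=0}^n\frac1{1-q_i}.$$
For $\ell=0$ the higher cohomology vanishes. Hence, for $n\ge2$,
$$\sum\dim\mathcal V(w_1,\dots,w_n;w)\,q_0^{w}\prod_{i=1}^nq_i^{w_i}=\frac1{1-q_0}\Big(1+\sum_{i=0}^n\frac{q_i}{1-q_i}\Big)^{n-2}\prod_{i=0}^n\frac1{1-q_i}.$$
This gives the dimension of every multilinear component of a free non-negatively graded vertex algebra. As a check, setting $q_1=\dots=q_n=0$ gives $(1-q_0)^{-n}$. This is the answer for a free commutative differential algebra, as it should be for generators of weight $0$.

### 5.2. Operations on the lowest weight space

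For every $\ell$, Theorem 2.5 gives
$$\mathcal V(\ell,\dots,\ell;\ell)\cong H^0(\overline M_{0,n+1},\ell\kappa)^* .$$
For $\ell=0$ this space has dimension $1$. For $\ell=1$ it is dual to the space of logarithmic top forms, of dimension $(n-1)!$. These values match the commutative algebra structure on $V_0$ and, when $V_0=0$, the Lie algebra structure on $V_1$.

For $\ell=2$ and $n=4$, the dimension is $h^0(\overline M_{0,5},-2K)=16$. There are only $15$ multilinear monomials in four variables for the commutative product $a_{(1)}b$. So the weight $2$ space of a vertex algebra with weights at least $2$ carries a natural operation of arity four that cannot be expressed through this product.

## References

- [BDHK] B. Bakalov, A. De Sole, R. Heluani, V. G. Kac, *An operadic approach to vertex algebra and Poisson vertex algebra cohomology*, Jpn. J. Math. 14 (2019); arXiv:1806.08754.
- [BD] A. Beilinson, V. Drinfeld, *Chiral algebras*, AMS Colloquium Publications 51, 2004.
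- [DP] C. De Concini, C. Procesi, *Wonderful models of subspace arrangements*, Selecta Math. 1 (1995).
- [DM] V. Dotsenko, S. Mozgovoy, *DT invariants from vertex algebras*, arXiv:2108.10338.
- [FG] J. Francis, D. Gaitsgory, *Chiral Koszul duality*, Selecta Math. 18 (2012); arXiv:1103.5803.
- [GK] V. Ginzburg, M. Kapranov, *Koszul duality for operads*, Duke Math. J. 76 (1994).
- [GMSV] L. Guetta, L. Moser, M. Sarazola, P. Verdugo, *Fibrantly-transferred model structures*, arXiv preprint, 2023.
- [Hi] V. Hinich, *Rectification of algebras and modules*, Doc. Math. 20 (2015).
- [HKP] R. Hortsch, I. Kriz, A. Pultr, *A universal approach to vertex algebras*, J. Algebra 324 (2010); arXiv:1006.0027.
- [Hu] Y.-Z. Huang, *A cohomology theory of grading-restricted vertex algebras*, Comm. Math. Phys. 327 (2014); arXiv:1006.2516.
- [Ka] M. Kapranov, *Veronese curves and Grothendieck–Knudsen moduli space $\overline M_{0,n}$*, J. Algebraic Geom. 2 (1993).
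- [KM] S. Keel, J. McKernan, *Contractible extremal rays on $\overline M_{0,n}$*, in Handbook of Moduli, Vol. II, 2013.
- [La] R. Lazarsfeld, *Positivity in algebraic geometry II*, Springer, 2004.
- [Le] Y.-P. Lee, *A formula for Euler characteristics of tautological line bundles on the Deligne–Mumford moduli spaces*, Int. Math. Res. Not. 1997, no. 8.
- [MS] F. Malikov, V. Schechtman, *Homotopy chiral algebras*, arXiv:2408.16787.
- [Pa] R. Pandharipande, *The symmetric function $h^0(\overline M_{0,n},L_1^{x_1}\otimes\cdots\otimes L_n^{x_n})$*, J. Algebraic Geom. 6 (1997); arXiv:alg-geom/9604021.
- [Q1] D. Quillen, *Homotopical algebra*, Lecture Notes in Math. 43, 1967.
- [Q2] D. Quillen, *On the (co-)homology of commutative rings*, Proc. Sympos. Pure Math. 17, 1970.
- [Ro] M. Roitman, *Combinatorics of free vertex algebras*, J. Algebra 255 (2002); arXiv:math/0103173.
- [Ta] D. Tamarkin, *Deformations of chiral algebras*, Proc. ICM 2002, Vol. II; arXiv:math/0304211.
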